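\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\FIXP}{\mathsf{FIXP}}
\newcommand{\FIXPa}{\mathsf{FIXP}_a}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\poly}{\mathrm{poly}}
\title{Sharp Sparsity Thresholds for Exact Autobidding Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An autobidder steers its bids on all of its goods with one multiplier or one participation probability. We determine how many goods per bidder it takes to make exact equilibrium computation $\FIXP$-complete. The answer is two for budget-constrained generalized second-price (GSP) sponsored shopping, two for GSP with return-on-investment (ROI) constraints, two for second-price throttling, and three for second-price ROI pacing. The previous bounds were an unspecified constant, $2^{43}$, four, and four. The GSP results settle the two-product question of Huang, Liu, and Yan. In each of the four hard settings, one good fewer allows equilibria to be approximated in distance in polynomial time.
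\end{abstract}

\section{Introduction}
Advertisers delegate bidding to agents that must respect a budget or an ROI target. A pacing agent multiplies all of its values by one number. A throttling agent enters auctions with one probability. In equilibrium, each agent either meets its constraint with equality or uses the largest permitted control.

These equilibria can encode arbitrary algebraic fixed points. Huang, Liu, and Yan~\cite{HLY26} proved $\FIXP$-completeness for second-price ROI pacing, budget-constrained GSP, ROI-constrained GSP, and second-price throttling. Their hard instances give each bidder boundedly many goods. The bound is four for ROI pacing and throttling, and an unspecified constant for budget GSP. For ROI GSP with cap $A$ it is $2^{43}\max\{1,(A-1)^{-5}\}$. They ask whether GSP equilibria can be found in polynomial time when every advertiser has at most two products.

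We show that two products already give $\FIXP$-completeness, and we locate the corresponding threshold in all four models.

\subsection{Main Results}
Approximation \emph{in distance} means finding a rational control vector within a given $\varepsilon>0$, written in binary, of the control vector of an exact equilibrium.

\begin{theorem}[Hardness at the thresholds]\label{thm:main}
In each setting below, exact equilibrium computation is $\FIXP$-complete under separable linear reductions, and approximation in distance is $\FIXPa$-complete.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Second-price ROI pacing} with any fixed rational cap $A>1$, at most \textbf{three} goods per bidder, at most two interested bidders per good, and values from a finite set depending only on $A$.
\item \textbf{Budget-constrained GSP} with at most \textbf{two} goods per bidder, full display, and unit click-through rates (CTRs).
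\item \textbf{ROI-constrained GSP} with at most \textbf{two} goods per bidder, full display, and unit CTRs, for the canonical cap and for every fixed rational cap $A>1$.
\item \textbf{Second-price throttling} with at most \textbf{two} goods per bidder, at most three positive bids per good, one common tie priority, and bids and budgets from a fixed finite set.
\end{enumerate}
\end{theorem}

The next theorem covers every sparser case.

\begin{theorem}[Algorithms below the thresholds]\label{thm:alg}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For ROI pacing with at most two goods per bidder, an exact algebraic equilibrium can be computed in polynomial time.
\item For budget GSP with one good per bidder and any CTRs, an exact rational equilibrium can be computed in polynomial time.
\item The same holds for ROI GSP with one good per bidder if all displayed slots have equal CTRs. For arbitrary CTRs, approximation in distance takes polynomial time with a $\PosSLP$ oracle.
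\item For throttling with one good per bidder, approximation in distance takes polynomial time. With at most two positive bids per good and any number of goods per bidder, it takes polynomial time with a $\PosSLP$ oracle.
\end{enumerate}
\end{theorem}

ROI pacing with one interested bidder per good is trivial, since all prices are zero. The two theorems therefore give the following.

\begin{corollary}[Optimality]
No bound on goods per bidder in Theorem~\ref{thm:main} can be lowered unless $\FIXPa$, and hence $\PPAD$, is solvable in polynomial time. No bound on bidders per good can be lowered unless these classes are solvable in polynomial time with a $\PosSLP$ oracle.
\end{corollary}

\subsection{Related Work}
\paragraph{Pacing and throttling.}
Approximate ROI pacing is $\PPAD$-hard~\cite{LT24}, and the exact problem is in $\FIXP$~\cite{FHHH24}. For throttling, Chen, Kroer, and Kumar~\cite{CKK21} prove $\PPAD$-hardness with three bids per good and approximate the equilibrium conditions when there are two. Besides~\cite{HLY26}, Shimizu~\cite{Shi26} proves $\FIXP$-completeness for ROI pacing, budget GSP, and throttling. His throttling instances have distinct bids on each good, whereas ours and those of~\cite{HLY26} use ties.

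\paragraph{GSP and structural restrictions.}
Sponsored shopping was introduced in~\cite{DLPST26}. Hansen, Li, and Nie~\cite{HLN26} prove $\FIXP$ membership and $\PPAD$-hardness of approximation. Their reduction and that of~\cite{HLY26} amplify a price by charging it to many identical goods of one owner, which is impossible with two goods. Exact algorithms are known for a fixed number of advertisers or slots~\cite{HLYW26}.

\paragraph{Borrowed tools.}
Inverting a gate by feedback and extracting squares from reciprocals both appear in~\cite{HLY26,Shi26}. Our ROI-pacing gadgets are those of~\cite{HLY26}, rewired to save one good. For GSP, we take guard bids, comparisons between identical bidders, and the nonlinear effect of skipping one's own good from~\cite{HLN26,HLY26}. For throttling, we use the presence and absence goods of~\cite{HLY26}.

\section{Preliminaries}
\subsection{Auction Models and Equilibrium Conditions}
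In each model, a bidder has a control and a limit on its payment. It is \emph{tight} if its payment equals the limit. In an \emph{equilibrium}, no limit is exceeded, and every bidder whose control is below the upper bound is tight.

\paragraph{Second-price ROI pacing.}
Bidder $i$ bids $\alpha_iv_{ij}$ on good $j$, with $\alpha_i\in[1,A]$. Each good is divided among its highest bidders, at a unit price equal to the second-highest bid (counted with multiplicity). The limit on the payment $P_i$ is the acquired value $V_i$. We call $V_i-P_i$ the \emph{surplus}.

\paragraph{GSP sponsored shopping.}
Each good has an owner $i$ and a value $v>0$, and bids $\alpha_iv$. An order of the goods is valid if bids are nonincreasing. A good's price per click is the bid of the first later \emph{foreign} good, meaning one with a different owner, or zero if there is none. Positions have CTRs $c_1\ge c_2\ge\dots\ge0$, and are displayed if their CTR is positive. An equilibrium includes a lottery over valid orders, which determines expected values $V_i$ and payments $P_i$. In the budget model, $\alpha_i\in[0,1]$ and the limit is $B_i>0$. In the ROI model, $\alpha_i\in[1,A]$ and the limit is $V_i$. The \emph{canonical cap} is $1+\sum v/\min v\ge2$, where the sum and minimum range over all goods.

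\paragraph{Second-price throttling.}
Bidder $i$ has fixed bids and a budget $B_i>0$, and participates independently with probability $\theta_i$. Each good is sold by a second-price auction among the participants, with a common tie priority. If $P_i$ is the expected payment conditional on participating, the equilibrium conditions are
\[\theta_i=B_i/\max\{B_i,P_i\}.\]

\subsection{FIXP Completeness and Strong Approximation}
The class $\FIXP$ captures fixed points of algebraic circuits, and $\FIXPa$ captures their approximation in distance~\cite{EY10}. A \emph{separable linear} reduction builds an instance in polynomial time such that every solution decodes to a source solution, each source coordinate being a rational affine function of one target coordinate. Such a reduction also transfers hardness of approximation in distance.

All four problems always have solutions and lie in $\FIXP$. See~\cite{FHHH24} for ROI pacing, \cite{HLN26} and \cite[Appendix~A]{HLY26} for GSP, and~\cite{CKK21} for throttling. So for Theorem~\ref{thm:main} it suffices to decode every equilibrium of the instances we build.

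$\PosSLP$ asks whether an integer given by an arithmetic circuit is positive. With this oracle one can simulate polynomially many exact rational operations and comparisons in polynomial time~\cite{ABKM09}.

\subsection{Source Circuits and Outdegree Control}
A \emph{generalized circuit} has variables in $[0,1]$, each the output of one gate, and may have cycles. A solution satisfies all gate equations. Finding one is $\FIXP$-complete for the gates $1-x$, $\min\{1,x+y\}$, and $x^2$ \cite[Proposition~5.6]{FGHLP23}.

Write $[t]_+=\max\{t,0\}$ and $\clip t=\min\{1,[t]_+\}$. Call an increasing bijection $h$ of $[0,1]$ \emph{admissible} if, for some rationals $b\ne0$ and $\eta>0$,
\[h^{-1}(u)=(1-b)u+b\chi(u),\qquad \chi(u)=\frac{(1+\eta)u}{1+\eta u}.\]
The following is a version of the arithmetic criteria in~\cite{HLY26,Shi26}.

\begin{lemma}\label{lem:source}
Fix an admissible $h$. Solving circuits with gates $h(x)$ and $\clip(c+ax+a'y)$ is $\FIXP$-hard, with coefficients from a finite rational set depending only on $h$. We may assume that the variables of each gate are distinct and that each variable is an input at most twice.
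\end{lemma}
\begin{proof}
Longer affine expressions are computed by keeping partial sums shifted and scaled into $[0,1]$. The equation $u=\clip(u+t-h(u))$ forces $h(u)=t$: if $h(u)<t$ then $u=1$, and if $h(u)>t$ then $u=0$, both of which are impossible. So we can compute $h^{-1}$, then $\chi$, and then $\chi^{-1}(s)=1-\chi(1-s)$. Since $\chi$ is an affine function of $1/(1+\eta u)$,
\[\chi^{-1}\Bigl(\tfrac12\chi\bigl(\tfrac{1+x}2\bigr)+\tfrac12\chi\bigl(\tfrac{1-x}2\bigr)\Bigr)=\frac12-\frac{\eta x^2}{4+2\eta}.\]
This gives the squaring gate. Chains of identity gates give the last assertion.
\end{proof}

\section{Technical Overview}
A bidder with two goods can be tied on one and read a price on the other, but then it has no good left for sending its control onward. Each reduction therefore spreads one variable over several bidders.

\paragraph{ROI pacing.}
The two tied bidders of an affine gadget share a multiplier. Each can read one input and serve one output.

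\paragraph{GSP.}
A \emph{team} consists of bidders with equal large goods and one small good each. Its members are forced to tie, so the team acts like one bidder with many goods. A team responds only weakly to its inputs. We regain amplification from \emph{controllers}, whose payment does not depend on their own multiplier inside an interval. Any imbalance, however small, drives a controller to an end of that interval. We first assume that fixed bids are available, and then obtain all of them from a single team whose multiplier is pinned by feedback.

\paragraph{Throttling.}
Copying is the main obstacle. On a good with three bidders, the relation between the two lower bidders turns out to be symmetric. Two such goods in series return a probability unchanged, while their top bidders each emit a function of it. Closing the series into a loop gives a comparator with several outputs, from which we derive copying and addition.

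\section{Second-Price ROI Pacing}\label{sec:roi}
Put $m=A-1$, $L=1+m/4$, and $W=3m/4$. The multiplier $L+Wx$ encodes $x\in[0,1]$.

\subsection{A Common Auction Structure}
A gadget has two bidders $P$ and $Q$, who value a shared good at $1$ and $v$. Each also has a \emph{supply good} of value $e+dA$, for its own constants $e>0$ and $d\ge0$. An input bidder, with multiplier $\alpha'$, values this good at $d$ and always loses it. Thus the input bidder is unaffected, and the winner collects surplus
\[E=e+d(A-\alpha')>0.\]
Each of $P$ and $Q$ may be an input bidder once. So every bidder has at most three goods, and every good has at most two bidders.

\begin{lemma}[Affine gadget]
If $v=1$, then $\alpha_P=\alpha_Q=\min\{A,1+E_P+E_Q\}$.
\end{lemma}
\begin{proof}
A strict loser of the shared good has positive surplus and so is at the cap, which is absurd. Hence the multipliers have a common value $\alpha$. The total surplus $E_P+E_Q+1-\alpha$ is nonnegative, and is zero if $\alpha<A$.
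\end{proof}

For $a,a',c\ge0$, take $(e,d)=(m/8+Wc,a)$ for $P$ and $(m/8,a')$ for $Q$. Both multipliers then lie in $[L,A]$, whatever the inputs. On encoded inputs they encode
\begin{equation}\label{eq:roiaff}\min\{1,c+a(1-x)+a'(1-y)\}.\end{equation}

\begin{lemma}[Nonlinear gadget]
If $v=L$, $E_P=m/4$, and $E_Q<m/2$, then $\alpha_P>L$ and $E_Q=(\alpha_P-L)^2/(\alpha_P-1)$.
\end{lemma}
\begin{proof}
If $Q$ lost strictly, it would bid $LA>A$, which is impossible. So the price is $\alpha_P$. If $\alpha_P=A$, the total surplus is at most $E_P+E_Q+L-A<0$. Hence $\alpha_P<A$ and $P$ is tight, so it receives a share $q>0$. The bids are therefore tied, and $Q$ is below the cap and tight. Thus $q(\alpha_P-1)=L-1$ and $(1-q)(\alpha_P-L)=E_Q$. Eliminate $q$.
\end{proof}

Take $(e,d)=(m/4,0)$ for $P$ and $(m/8,5/18)$ for $Q$, so that $E_Q<m/2$ always. Define an admissible $h$ by $h^{-1}(u)=\frac65u-\frac15\cdot\frac{3u}{2+u}$. With $\alpha_P=1+(2+u)m/4$ and an input encoding $x$, the lemma reads
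\[\frac m8+\frac{5m}{24}(1-x)=\frac m4\cdot\frac{(1+u)^2}{2+u},\qquad u>-1.\]
The right side is increasing and equals $\frac m8+\frac{5m}{24}h^{-1}(u)$ on $[0,1]$. So $u=h(1-x)$, and $P$ encodes $(1+h(1-x))/3$.

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The gates \eqref{eq:roiaff} include complements. After complementing inputs, a clipped affine gate takes the form $\clip(c+ax+a'y)$ with $a,a'\ge0$. If $c\ge0$, it is a gate \eqref{eq:roiaff} on complemented inputs. If $c<0$, put $K=a+a'+|c|$ and compute $s=(ax+a'y)/K$, then $r=\min\{1,|c|/K+1-s\}$, and then $\min\{1,K(1-r)\}$. The gate $h$ is a nonlinear gadget between two affine gates, and only its bidder $P$ is used as an input.

All input multipliers lie in $[L,A]$ in every equilibrium, so all gate equations hold simultaneously. Lemma~\ref{lem:source} completes the proof.
\end{proof}

\section{Budget- and ROI-Constrained GSP}\label{sec:gsp}
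We work with ROI constraints, full display, and unit CTRs. Thus $V_i$ is the total value owned by $i$. Fix a rational $A>1$. Our instance will work for every actual cap $\widehat A\ge A$.

\subsection{A Common Auction Structure}
A \emph{post} is a good with a fixed bid, foreign to all bidders and subject to no equilibrium condition. Posts may be placed anywhere within a tie. We allow them until Section~\ref{sec:posts}.

A good never pays more than its bid. It pays at least $b$ if it strictly outbids a foreign bid $b$. In equilibrium this gives:
\begin{equation}\label{eq:wall}\text{if a bid $b$ foreign to $i$ exceeds $V_i$, then all bids of $i$ are at most $b$.}\end{equation}

A \emph{team} of size $k\ge3$ and height $H$ has $k$ members. Each owns a \emph{main good} of value $H$ and at most one \emph{side good}.

\begin{lemma}[Teams]\label{lem:team}
Let $\epsilon=1/(2(k-1))$ and $\widehat A\ge1+3\epsilon$. Suppose that, in an equilibrium, only the team's main goods bid in $(H/2,2H)$, and the bids of its side goods total less than $H/(4k)$. Then all members are tight and share a multiplier $\alpha\in(1,1+3\epsilon)$. Moreover,
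\begin{equation}\label{eq:team}(k-1)H\alpha+\varphi+P_s=kH+V_s,\end{equation}
where $\varphi$ is the expected price of the last main good, and $P_s,V_s$ are the total expected price and total value of the side goods.
\end{lemma}
\begin{proof}
Let $t\ge H$ be the lowest main bid. In every order, $k-1$ main goods pay at least $t$. Hence $(k-1)t\le kH+H/(4k)$, so $t<(1+3\epsilon)H<2H$. Members bidding $t$ are therefore tight.

The last main good bids $t$ and pays at most $H/2$. Some member owns it with probability at least $1/k$. Tightness of that member gives
\[H\le t-\frac{t-H/2}{k}+\frac H{4k}\le t-\frac H{4k}.\]
So $t$ exceeds every member's total value, and by \eqref{eq:wall} all main bids equal $t$. Summing the members' equalities gives \eqref{eq:team}.
\end{proof}

A \emph{link} of size $s$ from team $C$ to team $C'$ consists of a post at $s$, a side good of $C$ with value $s$ (the \emph{signal}), and a side good of $C'$ with value $2s$ (the \emph{reader}). Suppose both multipliers are in $(1,2)$ and no other bid lies in $[s,4s]$. Then the signal pays exactly its value, and the reader pays $s\alpha_C$. So the link leaves the surplus of $C$ unchanged and adds $s\,y(C)$ to that of $C'$, where $y(C)=2-\alpha_C$.

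\subsection{Encoding and Exact Gate Implementation}
\paragraph{Choosing the constants.}
Fix $k\ge51$ such that $\epsilon=1/(2(k-1))$ satisfies $1+3\epsilon\le A$. Put
\[L=1+\epsilon,\quad U=1+2\epsilon,\quad H=2^{15}k,\quad \mu=\frac{2^{10}}H,\quad \kappa=\frac{2\epsilon^2}H,\quad y_0=(1-\epsilon)\Bigl(1-\frac{2\epsilon}H\Bigr),\]
\[\psi(t)=\frac H{64\kappa}\Bigl((k-1)t-k+2\mu-\mu^2-\frac{\mu(1-\mu)^2}{t-\mu}\Bigr)-\frac{y_0}\kappa.\]
The function $\psi$ is an increasing bijection $(\mu,\infty)\to\mathbb R$ with $\psi'>8/\kappa$. Fix rationals $\mu<t_0<t_1$ with $\psi(t_0),\psi(t_1)\in[0,1]$. Then $t_1-t_0\le\kappa/8$. Define $h$ by
\[h^{-1}(u)=\frac{\psi(t_0+(t_1-t_0)u)-\psi(t_0)}{\psi(t_1)-\psi(t_0)}.\]
It is admissible, with $\eta=(t_1-t_0)/(t_0-\mu)$.

\paragraph{Preparing the circuit.}
Take a circuit from Lemma~\ref{lem:source}. We rewrite it with two kinds of gates:
\begin{itemize}
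\item $x_i=\clip\bigl((\psi^{-1}(x_j)-t_0)/(t_1-t_0)\bigr)$;
\item $x_i=\clip(c-\sum_ja_jx_j)$ with at most two inputs, where any two of the positive numbers $1,a_j$ differ by a factor of at least $8$.
\end{itemize}
The gate $h$ is an affine gate followed by a gate of the first kind. For $\clip(c+ax+a'y)$, choose a large constant $K$. One or two maps $x\mapsto1-\delta x$ with $\delta\le1/8$ produce any sufficiently small slope without clipping, and a gate with no inputs produces slope zero. So we can compute $x'$ with slope $8a/K$ in $x$, and $y'$ with slope $64a'/K$ in $y$. Then compute $z=1-x'/8-y'/64$, and finally $\clip(c'-Kz)$ for the appropriate constant $c'$.

Let $f_i$ be $x_i$ minus the unclipped right side of its gate. The gate equation is equivalent to
\begin{equation}\label{eq:vi}x_i>0\ \Rightarrow\ f_i\le0,\qquad x_i<1\ \Rightarrow\ f_i\ge0.\end{equation}
Variable $i$ will have a controller $X_i$ with multiplier $L+\epsilon x_i$, and three teams $R_i,N_i,S_i$ of size $k$. We will prove that
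\begin{equation}\label{eq:read}y(R_i)=y_0+\kappa x_i,\qquad y(N_i)=2-\psi^{-1}(x_i).\end{equation}
In terms of these expressions, we can write
\[\kappa f_i=\sum_Cw_{iC}\,y(C)-c_i.\]
The weight on $R_i$ is $1$. The other weights are $\kappa/(t_1-t_0)\ge8$ on $N_j$ for the first kind of gate, and $a_j$ on $R_j$ for the second. All $w_{iC}$ and $c_i$ belong to a fixed finite set.

\paragraph{Choosing the valuations.}
Number the variables $1,\dots,n$. Block $i$ consists of the goods and posts in Table~\ref{tab:block}, in units of $g_i=(2^{10}H)^i$.

\begin{table}[h]\centering
\begin{tabular}{lll}\toprule
Goods & Values & Posts\\\midrule
Main goods of $S_i$ & $64H$ & $32H,\ 128H$\\
Main goods of $R_i$ & $8H$ & $4H,\ 16H$\\
Main goods of $N_i$ & $H$ & $2H$\\
\emph{Middle good}, a side good of $N_i$ & $2^{10}$ & $2^{10}$\\
Link from $R_i$ to $N_i$ & $64,\ 128$ & $64$\\
Reader of $X_i$, a side good of $R_i$ & $16$ & \\
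The two goods of $X_i$ & $1,\ 8$ & $U,\ 8L$\\
\emph{Test signal}, a side good of $S_i$ & $\sigma_i$ & $\sigma_i$\\\bottomrule
\end{tabular}
\caption{Block $i$, in units of $g_i$.}\label{tab:block}
\end{table}

For each weight $w_{iC}$, add a link of size $\lambda^iw_{iC}$ from $C$ to $S_i$. Here $\lambda>0$ is a rational constant, small enough that these sizes are at most $1/64$ and differ pairwise by a factor of at least $8$. We also require $\gamma_i|c_i|\le\epsilon$, where $\gamma_i=2\epsilon\lambda^i/(64Hg_i)$. Finally, set
\[\sigma_i=\frac{1-8\epsilon}{1+\epsilon+\gamma_ic_i}\in(1/2,\,1-8\epsilon].\]
A team has at most five side goods, and we give them to different members. So every bidder owns at most two goods. All numbers have polynomial bit length.

\paragraph{Deriving the equilibrium relation.}
\begin{proposition}\label{prop:core}
In every equilibrium with cap $\widehat A\ge A$, the numbers $x_i=(\alpha_{X_i}-L)/\epsilon$ solve the circuit.
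\end{proposition}
\begin{proof}
We measure block $i$ in units of $g_i$.

\emph{Step 1: ranges.}
Every team has a post at twice its height, so its members have multipliers at most $2$ by \eqref{eq:wall}. If $\alpha_{X_i}>U$, then $X_i$ pays at least $U+8L>9=V_{X_i}$. So every bid is at most twice its value.

It follows that the blocks are separated, that the links into the teams $S_i$ lie below all blocks, and that each link has its interval $[s,4s]$ to itself. The side bids of a team total less than $2^{12}<H/(4k)$. Lemma~\ref{lem:team} now applies to every team.

The test signal has bid $s_i=\sigma_i\alpha_{S_i}\in(\sigma_i,1)$ and pays its value. If $\alpha_{X_i}<L$, then $X_i$ pays at most $U+s_i<9$, contradicting tightness. Hence $\alpha_{X_i}\in[L,U]$ and $x_i\in[0,1]$.

\emph{Step 2: linear teams.}
For $R_i$ and $S_i$, the last main good pays half of the height $H'$. Equation \eqref{eq:team} becomes $\alpha=1+\epsilon+2\epsilon(V_s-P_s)/H'$. For $R_i$, we have $V_s-P_s=16-8\alpha_{X_i}$, which gives the first identity in \eqref{eq:read}. For $S_i$, we get
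\begin{equation}\label{eq:sum}\alpha_{S_i}=1+\epsilon+\gamma_i\sum_Cw_{iC}\,y(C).\end{equation}

\emph{Step 3: the nonlinear team.}
Divide amounts by $H$ and write $\alpha=\alpha_{N_i}$. The middle good bids $\mu\alpha$ and pays its value $\mu$. Let $q$ be the probability that its owner has the last main good of $N_i$. In that event the main good skips the middle good and pays $\mu$. Otherwise the last main good pays $\mu\alpha$. The owner is tight, so $(1-q)\alpha+q\mu=1$. Therefore
\[\varphi=q\mu+(1-q)\mu\alpha=2\mu-\mu^2-\frac{\mu(1-\mu)^2}{\alpha-\mu}.\]
Equation \eqref{eq:team} reads $(k-1)\alpha+\varphi-k=(64/H)(y_0+\kappa x_i)$, that is, $\psi(\alpha)=x_i$. This is the second identity in \eqref{eq:read}.

\emph{Step 4: controllers.}
By \eqref{eq:read} and \eqref{eq:sum}, $s_i=1-8\epsilon+\sigma_i\gamma_i\kappa f_i$. Hence
\[8L+s_i=9+\sigma_i\gamma_i\kappa f_i.\]
The controller is tight and pays $9$. If $x_i>0$, its large good pays $8L$ and its small good pays at least $s_i$, so $f_i\le0$. If $x_i<1$, its large good pays at most $8L$ and its small good pays $s_i$, so $f_i\ge0$. This is \eqref{eq:vi}.
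\end{proof}

\subsection{Removing the Posts}\label{sec:posts}
\begin{proposition}\label{prop:posts}
Consider an auction with posts in which each bidder owns at most two goods, the highest post is $1$, and all $V_i\le2/3$. In polynomial time we can build an auction without posts, with at most two goods per bidder, such that for every $\widehat A\ge A$ each of its equilibria restricts to an equilibrium of the given auction.
\end{proposition}
\begin{proof}
Let there be $r$ posts. Choose $K\ge\max\{51,r+2\}$ such that $\zeta=1/(2(K-1))$ satisfies $1+8\zeta\le A$. Put
\[\beta=1+\tfrac32\zeta,\qquad b=K,\qquad a=b/\zeta^2,\qquad u=Ka^2.\]
Add two further posts at $a$ and $b$. Then replace each post $p$ by a good of value $p/\beta$, which we call guard $p$. The total value $V_s$ of the guards is at most $2a$. Set
\[T=4\bigl((1+2\zeta)u-2\zeta a(1+4\zeta)-V_s\bigr).\]
Since $2\zeta u\ge a^2\ge3a$, we have $T\ge4u$. The new bidders are:
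\begin{itemize}
\item two bidders with one good each, of value $2T$;
\item a team $G$ of size $K$ and height $T$, whose side goods are the guards;
\item a team $Y$ of size $K$ and height $u$, with no side goods;
\item a bidder $Z$ with two goods, of values $a$ and $b$.
\end{itemize}
Fix an equilibrium. We will show that $G$ has multiplier exactly $\beta$.

\emph{Preliminary bounds.}
Let $\ell\ge2T$ be the lower bid of the first two bidders. In every order one of them pays at least $\ell$, so $\ell\le4T$. All other total values are below $2T$, so by \eqref{eq:wall} all other bids are at most $4T$. Thus guard $p$ bids in $[p/\beta,4p]$.

By \eqref{eq:wall} again, no original bidder outbids guard $1$. The small good of $Z$ cannot outbid guard $a$, since $Z$ would then pay at least $2a/\beta>a+b$. So the bids of $Z$ are at most $4a^2/b\le u/2$.

Lemma~\ref{lem:team} therefore applies to $Y$, and its common bid $y$ is below $2u\le T/2$. The guard bids total at most $8a<T/(4K)$, so the lemma applies to $G$ as well.

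\emph{The feedback equation.}
Write the multiplier of $G$ as $\rho\beta$, so that guard $p$ bids $\rho p$ and $\rho<1+3\zeta$. Let $z=\max\{\alpha_Z,\rho\}$. The last good of $Y$ pays $az$, and the last main good of $G$ pays $y$. The two team equations are
\[y=(1+2\zeta)u-2\zeta az,\qquad (K-\tfrac14)T\rho+y+P_s=KT+V_s.\]
By the definition of $T$, they combine to
\begin{equation}\label{eq:pin}(K-\tfrac14)T(\rho-1)=2\zeta a(z-1-4\zeta)-P_s.\end{equation}

Suppose $\rho>1$. If $\alpha_Z>\rho$, then $Z$ pays at least $\rho(a+b)>V_Z$. So $z=\rho<1+4\zeta$, and the right side of \eqref{eq:pin} is negative. This is a contradiction.

Suppose $\rho<1$, so $z=\alpha_Z>\rho$. If $z<1+8\zeta$, then $Z$ is below the cap and pays $\rho(a+b)<V_Z$. So $z\ge1+8\zeta$, which gives $z-1-4\zeta\ge2\zeta z$. Guard $a$ pays at most $bz$, and every other guard pays at most $1$. Hence $P_s\le2bz$, and the right side of \eqref{eq:pin} is at least $4\zeta^2az-2bz>0$. This is again a contradiction.

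So $\rho=1$, and the guards bid exactly the original posts. The original goods bid at most $1$, and all additional goods bid at least $b>1$. Deleting the additional goods changes no original bidder's payment.
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
In the auction of Proposition~\ref{prop:core}, the highest post is $128Hg_n$ and every total value is at most $65Hg_n$. After scaling, Proposition~\ref{prop:posts} applies. This proves (iii) for a prescribed cap. For the canonical cap, use $A=2$.

For (ii), take the instance for $A=2$, double all values, and let $B_i$ be the old $V_i$. Given a budget equilibrium $\alpha'$, put $\alpha=2\alpha'$. The bids and payments are those of $\alpha$ in the old instance. If $\alpha_i<2$, then $V_i=P_i\le\alpha_iV_i$, so $\alpha_i\ge1$. Thus $\alpha$ is an ROI equilibrium with cap $2$, and it decodes to a circuit solution.
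\end{proof}

\section{Second-Price Throttling}\label{sec:thr}
\subsection{A Common Auction Structure}
A \emph{wire} is a bidder that pays on only one good. It may be an input to one other good, where it is the strictly lowest positive bidder and pays nothing. A \emph{device} is a set of goods and bidders with input and output wires. It \emph{computes} $f$ on a set if, in every equilibrium with input probabilities in that set, the output probabilities are given by $f$. Using an output wire does not disturb the device that produces it.

A \emph{dummy} bids on one good only, has the lowest bid there, and loses all ties. It pays nothing and so always participates. We list goods by their positive bids. There are three basic devices, each with input $Z$ and output $Y$. Write $x=\theta_X$ and $y=\theta_Y$.

\paragraph{Inverter.}
The good $(Y{:}\,2,\ Z{:}\,1)$ gives $y=\min\{1,B_Y/\theta_Z\}$. Four inverters in series, with budgets $l,\ l/u,\ l/u,\ l$, clip any input to a given rational interval $[l,u]\subset(0,1)$.

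\paragraph{Absence device.}
Take the goods $(X{:}\,2a,\ Z{:}\,a)$ and $(X{:}\,2,\ Y{:}\,1,\ \text{dummy}{:}\,1)$. Then $P_X=1+a\theta_Z$ and $P_Y=1-x$.

\paragraph{Mirror.}
Take the good $(X{:}\,2,\ Y{:}\,1,\ Z{:}\,\frac12)$, and put $z=\theta_Z/2$. If $X$ has conditional payment $w$ on its second good, then
\begin{equation}\label{eq:mirror}P_X=w+y+z-yz,\qquad P_Y=(1-x)z.\end{equation}
In a \emph{driven} mirror, the second good is $(X{:}\,2,\ W{:}\,1)$ for a second input wire $W$, so $w=\theta_W$. In a \emph{tapped} mirror, it is $(X{:}\,1,\ Y'{:}\,\frac12,\ \text{dummy}{:}\,\frac12)$, where $Y'$ is a second output wire with budget $1/8$. Then $w=1/2$ and $P_{Y'}=(1-x)/2$.

Any network of these devices has at most two goods per bidder and three positive bids per good.

\begin{lemma}[M\"obius maps]\label{lem:mob}
Let $I\subset(0,1)$ be a compact rational interval, and let $g$ be a M\"obius map with rational coefficients and $g(I)\subset(0,1)$. Then some device computes $g$ on $I$.
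\end{lemma}
\begin{proof}
Consider rational M\"obius maps $f$ that are positive and finite on $I$. Call $f$ \emph{available} if a positive rational multiple $\lambda f$ is computed on $I$. The identity is available. If $f$ is available, one inverter makes $1/f$ available, and a second computes any rational multiple of $f$ with values in $(0,1)$. So it suffices to show that $g$ is available.

Let $f$ be available, and take rationals $p>0$ and $-p<r<\min_If$. Feed $\lambda f$ to an absence device with $a=1/(\lambda p)$, $B_X=1+r/p$, and small $B_Y$. Then $1-x=(f-r)/(f+p)$ and $y=B_Y/(1-x)$. So $(f-r)/(f+p)$ is available.

Consequently, a map $f'$ is available whenever some available $f$ is negative at its zero or its pole. To see this, consider the values of $f$ at these two points. One is negative, and the other lies outside $f(I)$. Replacing $f$ by $1/f$ if necessary, both are below $\min_If$. Call the smaller $-p$ and the larger $r$. Then $f'$ or $1/f'$ is a positive multiple of $(f-r)/(f+p)$.

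The complement of $I$ in the projective line is an arc containing the zero of $g$. Choose two rational points of this arc on opposite sides of that zero, one of them negative. Let $f$ have these points as its zero and pole. Then $f$ is available, because the identity is negative at one of them. Finally $g$ is available, because $f$ is negative at its zero.
\end{proof}

\subsection{Encoded Arithmetic Gadgets}
Call a map \emph{locally computable} at a rational point if its value there is rational, with coordinates in $(0,1)$, and some device computes it on a neighborhood.

Precede every mirror by a device that doubles on $[1/5,2/5]$, so that its input is $z$ itself. Set $B_Y=1/24$ and $B_X=B\in\{3/8,1/2,5/8\}$. The two equilibrium conditions have at most one solution, since the response of $X$ is nonincreasing in $y$ and the response of $Y$ is nondecreasing in $x$. When both bidders are tight, \eqref{eq:mirror} gives $1-x=1/(24yz)$ and
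\[w=F_B(y,z):=\frac{24Byz}{24yz-1}-y-z+yz.\]
Note that $F_B$ is symmetric in $y$ and $z$. At $(y,z)=(1/3,1/4)$ we have
\begin{equation}\label{eq:base}x=\tfrac12,\qquad F_B=2B-\tfrac12,\qquad \partial_yF_B=-6B-\tfrac34,\qquad \partial_zF_B=-8B-\tfrac23.\end{equation}
By the implicit function theorem, a driven mirror locally computes a smooth function $y=\Phi_B(z,w)$ at $(1/4,\,2B-1/2)$, with
\[\partial_z\Phi_B=-\frac{8B+2/3}{6B+3/4},\qquad \partial_w\Phi_B\ne0.\]
By symmetry it does the same at $z=1/3$, with output near $1/4$. Two mirrors in series with equal $B$ and $w$ return their input.

\begin{lemma}[Comparator]\label{lem:comp}
Let $t_0\in(0,1)$ be rational. There is a device with inputs $w,w'$ and three outputs that always carry a common value $t\in[t^-,t^+]$. Here $t^-<t_0<t^+$, and the interval can be made arbitrarily short. For $w,w'$ near $1/2$,
\[w>w'\ \Rightarrow\ t=t^+,\qquad w<w'\ \Rightarrow\ t=t^-.\]
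\end{lemma}
\begin{proof}
All mirrors here have $B=1/2$. Form a cycle consisting of a device that clips to a short interval $I$ around $1/4$, four tapped mirrors, a mirror driven by $w$, and a mirror driven by $w'$.

The clipping device outputs some $z\in I$ in every equilibrium. The tapped mirrors map $z\mapsto y\mapsto z\mapsto y\mapsto z$, with $y=\Phi_{1/2}(z,1/2)$. Each tap has probability $1/(4(1-x))=6yz=:\tau(z)$. We have $\tau(1/4)=1/2$ and
\[\tau'(1/4)=6\Bigl(\frac13-\frac14\cdot\frac{56}{45}\Bigr)=\frac2{15}>0.\]
So $\tau$ is increasing on $I$. Translate three taps by $t_0-1/2$ to obtain the outputs.

The driven mirrors map $z\mapsto\tilde y\mapsto z'$. By symmetry, $F_{1/2}(\tilde y,z)=w$ and $F_{1/2}(\tilde y,z')=w'$. Since $\partial_zF_{1/2}<0$, the sign of $z'-z$ is that of $w-w'$. But $z$ is the result of clipping $z'$ to $I$. So $z$ is the upper endpoint if $w>w'$, and the lower endpoint if $w<w'$.
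\end{proof}

\begin{lemma}[Copies and implicit functions]\label{lem:ift}
The map $s\mapsto(s,s)$ is locally computable. Further, let $f(s,t)$ and $g(s,t)$ be smooth scalar functions, locally computable at $(s_0,t_0)$, where $s$ may be a vector. If $f=g$ and $\partial_t(f-g)\ne0$ at that point, then the local solution $t(s)$ of $f=g$ is locally computable at $s_0$.
\end{lemma}
\begin{proof}
Assume $\partial_t(f-g)<0$, exchanging $f$ and $g$ if necessary. Take a comparator with a short interval around $t_0$. Compute $f$ and $g$ from $s$ and its outputs, translate them so that their common base value is $1/2$, and feed them back as $w$ and $w'$. For $s$ near $s_0$, we have $f>g$ at $t^-$ and $f<g$ at $t^+$. By Lemma~\ref{lem:comp}, either strict inequality would force $t$ to the endpoint where the opposite one holds. So $f=g$.

For $f=s$ and $g=t$, this uses $s$ once and leaves two comparator outputs free, which proves the first claim. In general, copy $s$ for $f$ and $g$, give each of them one comparator output, and output the third.
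\end{proof}

\begin{lemma}[Averaging]\label{lem:mean}
The map $(w_1,w_2)\mapsto(w_1+w_2)/2$ is locally computable at $(1/4,3/4)$.
\end{lemma}
\begin{proof}
Solve $\Phi_{3/8}(z,w_1)=\Phi_{5/8}(z,w_2)$ for $z$ near $1/4$. Lemma~\ref{lem:ift} applies, because the two $z$-derivatives are $-11/9$ and $-34/27$. Compute the common value $y$. Then solve $\Phi_{1/2}(z,w)=y$ for $w$ near $1/2$, again by Lemma~\ref{lem:ift}. Since $F_B$ is affine in $B$,
\[w=F_{1/2}(y,z)=\tfrac12\bigl(F_{3/8}(y,z)+F_{5/8}(y,z)\bigr)=\tfrac12(w_1+w_2).\qedhere\]
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Encode $x\in[0,1]$ by the probability $(1+x)/4$. Use Lemma~\ref{lem:source} with the admissible map $h(x)=x/(2-x)$, for which $b=\eta=1$. Lemma~\ref{lem:mob} implements this gate.

To copy an encoded value, contract $[1/4,1/2]$ affinely into a neighborhood where copying works, copy, and expand each copy.

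For $\clip(c+ax+a'y)$, fix a small rational $\delta>0$. Compute $1/4+2\delta ax$ and $3/4+2\delta a'y$, and average them by Lemma~\ref{lem:mean}. Clip the result to $[\frac12-\delta c,\ \frac12+\delta(1-c)]$, and map this interval affinely onto $[1/4,1/2]$. A zero coefficient calls for a constant wire, which is an inverter whose input is a dummy.

End every gate with a device that clips to $[1/4,1/2]$. Then all gate inputs are valid encodings in every equilibrium, so all gate equations hold simultaneously. Only finitely many fixed devices occur, so the market has linear size and uses finitely many bids and budgets. The only ties involve dummies, and we put these last in the priority.
\end{proof}

\section{Algorithms Below the Thresholds}
We write $2^{\poly}$ for a bound exponential in a polynomial of the instance size. Our two uses of $\PosSLP$ rely on the following standard argument (compare~\cite{ABKM09}).

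\begin{lemma}\label{lem:sign}
Let $F=0$ be a square system of rational polynomial equations and $g$ a rational polynomial, with total size and degrees at most $N$. Suppose $F(\xi)=0$ and $\|\xi\|,\|DF(\xi)^{-1}\|\le2^N$. Given a sufficiently large polynomial number of digits of $\xi$, the sign of $g(\xi)$ can be found in polynomial time with a $\PosSLP$ oracle.
\end{lemma}
\begin{proof}
Second derivatives near $\xi$ are at most $2^{\poly(N)}$. So $\xi$ is the only zero in a small rational box around the given point, and Newton's method converges to it quadratically. Thus $g(\xi)$ is defined by an existential formula of polynomial size. By quantifier elimination~\cite{BPR06}, it is a root of a nonzero integer polynomial of degree and bit length $2^{\poly(N)}$. Hence it is zero or has absolute value at least $2^{-2^{\poly(N)}}$. Polynomially many exact Newton steps determine its sign.
\end{proof}

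\subsection{ROI Pacing with Two Goods per Bidder}
\begin{proof}[Proof of Theorem~\ref{thm:alg}(i)]
Let $v_j^*=\max_iv_{ij}$. A bidder \emph{leads} $j$ if it alone attains this maximum. A bidder with multiplier $1$ has zero surplus on any good where a rival bids at least its value. Call bidders that lead no good \emph{passive}. All passive bidders will use multiplier $1$.

\emph{Marking.}
A \emph{regular} bidder leads exactly one good, its home. It \emph{contests} its other good $j$ if $Av_{ij}\ge v_j^*$. Draw an arc from it to the leader of $j$ if that leader exists and is regular. Repeatedly mark a regular bidder \emph{active} if all its in-neighbors are passive, and passive if one of them is active.

At the end, each unmarked bidder has an unmarked in-neighbor and no active one. As outdegrees are at most one, the unmarked bidders form disjoint cycles. Give an unmarked bidder contesting $j$ the multiplier $v_j^*/v_{ij}\in(1,A]$. It then wins its home at a price equal to its value and loses $j$, so it is tight.

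Give multiplier $A$ to active bidders that contest nothing. They lose their other good. Let $S_j$ be the set of active bidders contesting $j$. Suppose $S_j$ is empty and the leader of $j$ is active or leads two goods. Then all rival bids on $j$ are already fixed and below $v_j^*$, so the leader gains a known positive rational surplus. This applies to the home of every active bidder.

A bidder leading two goods uses multiplier $A$ if both sets $S_j$ are empty, and becomes passive if neither is. Otherwise it joins the nonempty set. Now each member $i$ of a set $S_j$ has a known surplus $E_i>0$ from its other good. Members will bid at least $v_j^*$ on $j$, so passive bidders have zero surplus everywhere.

\emph{Clearing a good $j$ with $S_j\ne\emptyset$.}
Outsiders bid at most $v_j^*$, with equality only if they are passive. For $p\ge v_j^*$, let $D_i(p)=E_i/(p-v_{ij})\in(0,\infty]$ be the share that makes $i$ tight, and let $u_i=Av_{ij}$.

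If $\sum_iD_i(v_j^*)<1$, no member has value $v_j^*$, so a passive bidder bids $v_j^*$. The members also bid $v_j^*$ and receive $D_i(v_j^*)$, and the passive bidder takes the rest. Otherwise, if $S_j=\{i\}$, then $i$ bids $u_i$ and can afford the whole good.

In the remaining case, let $p\ge v_j^*$ be largest such that at least two members have $u_i\ge p$ and $\sum_{u_i\ge p}D_i(p)\ge1$. Members with $u_i\le p$ bid $u_i$. If $\sum_{u_i>p}D_i(p)\le1$, those with $u_i>p$ bid $p$ and receive $D_i(p)$. The rest goes to members with $u_i=p$, each receiving at most $D_i(p)$. If instead that sum exceeds $1$, maximality of $p$ implies that it has only one term. That member bids $u_i$ and can afford the whole good at price $p$.

In every case, each member is tight, or is feasible and at the cap. The price $p$ is some $u_i$ or a root of one of the equations $\sum_{u_i\ge u_l}D_i(p)=1$. These are univariate and of degree at most $|S_j|$, so $p$ can be isolated in polynomial time.
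\end{proof}

\subsection{GSP with One Good per Bidder}
Both algorithms fill the positions from the bottom. At each stage, $m$ bidders remain for positions $1,\dots,m$, and $p$ is the highest bid placed so far. A group of them is placed at a common bid $t\ge p$. Its last member pays $p$ per click and the others pay $t$. The groups' lotteries can be coupled through one uniform random variable, which gives polynomial support~\cite{HLN26}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(ii)]
For a nonempty set $S$ of remaining bidders, let
\[C(S,t)=c_mp+t(c_{m-1}+\dots+c_{m-|S|+1}).\]
We maintain that all remaining values are at least $p$ and that $B(S):=\sum_{i\in S}B_i\ge C(S,p)$ for all $S$. This holds initially, with $p=0$.

Let $t$ be the largest number, not exceeding any remaining value, with $B(S)\ge C(S,t)$ for all $S$. Sorting the budgets finds it. If no inequality is an equality, then $t=v_i$ for some $i$. In that case lower $B_i$ until one is. Bidder $i$ will have multiplier $1$ and may underspend.

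Take $S$ with $B(S)=C(S,t)$, and let its members bid $t$. The inequalities for subsets of $S$ say that its budget vector is majorized by $(c_mp,c_{m-1}t,\dots,c_{m-|S|+1}t)$. By Rado's theorem~\cite{Rad52}, it is a convex combination of permutations of this vector. Such a combination can be found in polynomial time~\cite{GLS88}, and it gives the lottery.

Subtracting the equality for $S$ from the inequality for $S\cup S'$ restores the invariant, with $t$ in place of $p$. Each $t$ is a value or an affine function of $p$ with coefficients of polynomial size, so bit lengths stay polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(iii)]
Sort the values as $v_1\ge v_2\ge\cdots$, and put $v_0=\infty$. Bidders beyond the displayed positions bid their values and are tight. We maintain $p\le v_m$. If $p=v_m$, bidder $m$ bids its value and takes position $m$. Otherwise define
\[q_i(t,c)=\frac{c[t-v_i]_+}{c[t-v_i]_++c_m(v_i-p)},\qquad Q(t,c)=\sum_{i\le m}q_i(t,c).\]
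A bidder with $v_i\le t$ is tight if it is last in its group with probability $q_i$ and otherwise has mean CTR $c$.

Let $\bar c_j$ be the mean of $c_j,\dots,c_{m-1}$ for $j<m$, and let $\bar c_m=c_m$. Put $\tau_j=\min\{v_{j-1},Av_m\}$. Take the largest $j\le m$ such that $\tau_j=Av_m$ or $Q(\tau_j,\bar c_j)\ge1$. Choose $t$ and $c$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $Q(\tau_j,\bar c_j)<1$, set $t=Av_m$ and $c=\bar c_j$. Increase $q_m$ until the probabilities sum to $1$. Bidder $m$ is feasible and at the cap. This case includes $j=m$.
\item If $Q(v_j,\bar c_j)\ge1$, set $t=v_j$. Maximality of $j$ gives $Q(v_j,\bar c_{j+1})<1$, so some $c\in(\bar c_{j+1},\bar c_j]$ has $Q(t,c)=1$.
\item Otherwise, set $c=\bar c_j$ and solve $Q(t,c)=1$ for $t\in(v_j,\tau_j]$.
\end{enumerate}
Bidders $j,\dots,m$ bid $t$. Bidder $i$ is last with probability $q_i$, and the others are ordered uniformly. In case (b), bidder $j$ has $q_j=0$ and is tight in any other position of the group. We move it to the front with the probability that gives the others mean CTR $c$. Since $t\le v_{j-1}$, the invariant persists, and we obtain an equilibrium.

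With equal CTRs, case (b) does not occur, and (c) is the linear equation $\sum_{i=j}^m(t-v_i)=t-p$. This gives the exact algorithm.

For general CTRs, (c) is linear in $t$ and $p$ if $v_j=v_m$. If $v_j>v_m$, the denominators in $Q$ are at least $c_m(v_j-v_m)$, and $\partial_tQ\ge\partial_tq_j\ge2^{-\poly}$. So each bid is a $2^{\poly}$-Lipschitz function of the previous one, and bisection approximates them all. After clearing denominators, the bids solve a triangular polynomial system whose inverse Jacobian has norm at most $2^{\poly}$. Every branch of the algorithm tests the sign of a polynomial in the current $p$, so Lemma~\ref{lem:sign} decides it.
\end{proof}

\subsection{Throttling with One Good per Bidder}
\begin{proof}[Proof of Theorem~\ref{thm:alg}(iv), first part]
The goods can be treated separately. Sort the bids on one good as $b_1\ge\dots\ge b_n>0$, following the tie priority. Put $\bar s_m=B_m/b_{m+1}$ and $\bar s_n=\infty$.

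Given $m$ and $s\in[0,\bar s_m]$, set $\theta_i=1$ for $i\ge m$. Start from $W_{m-1}=sb_m$ and $R_{m-1}=b_m$. For $i=m-1,\dots,1$, set
\[\theta_i=\frac{B_i}{B_i+W_i},\qquad W_{i-1}=W_i+\frac{b_iB_i}{R_i},\qquad R_{i-1}=b_i-(b_i-R_i)\frac{W_i}{W_i+B_i}.\]
Let $w_m=s$, $w_i=B_i/R_i$ for $i<m$, and $G=\sum_{i\le m}w_i$. By induction,
\[W_i=\sum_{i<j\le m}w_jb_j,\qquad \frac{W_i}{R_i}=\sum_{i<j\le m}w_j,\qquad \theta_i=\frac{w_i}{\sum_{i\le j\le m}w_j}.\]
If $G=1$, then $w_i$ is the probability that $i$ wins, and $R_i$ is its expected price when it does. Bidders before $m$ are then tight, bidder $m$ is feasible, and later bidders pay nothing. So $\theta$ is an equilibrium.

By induction, $R_i\le b_{i+1}$, and as $s$ grows, $W_i$ does not decrease and $R_i$ does not increase. Hence $G$ grows with slope at least $1$. The pairs $(m,\bar s_m)$ and $(m+1,0)$ give the same $\theta$ and $G$. So the intervals join into one path that starts at $G=0$ and along which $G$ has slope at least $1$. Each step of the recursion is $2^{\poly}$-Lipschitz for $W\ge0$ and $R\in[b_n,b_1]$. Bisection with rounded arithmetic therefore approximates the point with $G=1$, and its $\theta$, in polynomial time.
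\end{proof}

\subsection{Throttling with Two Bids per Good}
Here $P_i/B_i=\ell_i(\theta):=(M\theta)_i$ for a nonnegative rational matrix $M$. Equilibria are the fixed points of the map $T$ given by $T_i(\theta)=1/\max\{1,\ell_i(\theta)\}$. We use the distance $d(\theta,\theta')=\|\log\theta-\log\theta'\|_\infty$, and call $d(\theta,T\theta)$ the \emph{residual}. A vector with residual at most $1$ has all coordinates in $[2^{-\poly},3]$.

\begin{lemma}\label{lem:res}
A vector in $(0,1]^n$ with residual at most $\delta$ can be found in time polynomial in the input size and $\log(1/\delta)$. This remains true if nonnegative constants are added to the $\ell_i$.
\end{lemma}
\begin{proof}
Assume $\delta<1$, and add $\mu=\delta/2$ to every $\ell_i$. This changes $\log T$ by at most $\mu$. Let $\Lambda\ge1$ bound all $\ell_i(\mathbf1)$. On $(0,1/\mu]^n$, the new $T$ is a contraction with factor $1-\gamma$, where $\gamma=\mu^2/\Lambda$.

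For a set $J$, let $T^J_j=1/\ell_j$ if $j\in J$ and $T^J_j=1$ otherwise. Put $S^J=T\circ T^J$. This is a monotone contraction of $(0,1]^n$, and we call its fixed point $\theta^J$. It is also concave, since $(c+\sum_ja_j/\ell_j)^{-1}$ is concave for positive affine $\ell_j$, $c>0$, and $a_j\ge0$. So $\{\theta\in[0,1]^n:\theta\le S^J\theta\}$ is convex. This set contains $[0,\mu/\Lambda]^n$, has an exact membership test, and has greatest element $\theta^J$. Maximizing the coordinate sum by the ellipsoid method~\cite{GLS88} approximates $\theta^J$ in time polynomial in the number of digits.

Start with $J=\emptyset$, and estimate each $\ell_j(\theta^J)$ within $\eta$. While some $j\notin J$ has an estimate above $1+\eta$, add it to $J$. The new set $J'$ satisfies $S^{J'}\theta^J\ge\theta^J$, so $\theta^{J'}\ge\theta^J$. Hence $\ell_j(\theta^J)\ge1$ for all $j\in J$ throughout.

After at most $n$ additions, $d(T^J\theta^J,T\theta^J)\le2\eta$, and so $d(\theta^J,T^2\theta^J)\le2\eta$. Therefore $\theta^J$ is within $2\eta/\gamma$ of the unique fixed point of $T^2$, which is that of $T$. Take $\eta=\gamma\delta/16$ and output an approximation of $\theta^J$.
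\end{proof}

Draw an arc $i\to j$ when $M_{ij}>0$. A \emph{closed component} is a strongly connected component that contains an arc and has no arc leaving it.

\begin{lemma}\label{lem:err}
There is $\Gamma=2^{\poly}$ with the following property. Let $\theta^*$ be an equilibrium and let $\theta$ have residual at most $\delta\le1$. Put $\Delta=\log\theta-\log\theta^*$ and $E=\|\Delta\|_\infty$. If $E>\Gamma\delta$, then $|\Delta_j|\ge E-\Gamma\delta$ throughout some bipartite closed component.
\end{lemma}
\begin{proof}
Suppose $\sigma\Delta_i\ge E-\eta>\delta$ for a sign $\sigma$. Then $i$ has an outgoing arc, and
\[-\sigma\log\bigl(\ell_i(\theta)/\ell_i(\theta^*)\bigr)\ge E-\eta-\delta.\]
By the mean value theorem, this logarithm is an average of the $\Delta_j$ over arcs $i\to j$, with weights at least some $\rho=2^{-\poly}$. So $-\sigma\Delta_j\ge E-(\eta+\delta)/\rho$ for each such $j$.

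Take $\Gamma=(2/\rho)^n$ and start from a coordinate with $|\Delta_i|=E$. Along every walk of length at most $n$, the signs of $\Delta$ alternate and $|\Delta|\ge E-\Gamma\delta$. Every reachable vertex has an outgoing arc, so some closed component is reachable. The signs of $\Delta$ give its bipartition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(iv), second part]
It suffices to approximate an equilibrium on each bipartite closed component. Indeed, we can then substitute these values as constants and apply Lemma~\ref{lem:res} to the other bidders. The exact equilibria of the components extend to a full equilibrium by Brouwer's theorem, and Lemma~\ref{lem:err} shows that our vector is close to it.

So let the graph be strongly connected, with sides $L$ and $R$. Compute $\theta$ with residual at most $\delta$, where $\log(1/\delta)$ is a large polynomial in the input size and $\log(1/\varepsilon)$. Put $\delta'=(\Gamma+3)\delta$.

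Suppose first that $\theta_i\ell_i(\theta)<1-\delta'$ for some $i$. Then $T_i(\theta)=1$ and $\log\ell_i(\theta)<\delta-\delta'$. For any equilibrium, this gives $|\Delta_i|\le[E-\delta'+\delta]_++\delta$. By Lemma~\ref{lem:err}, $E\le\delta'$, and we output $\theta$.

Otherwise all products $\theta_i\ell_i(\theta)$ are within $\delta'$ of $1$. Fix $o\in L$ and consider the system
\[\xi_o=\theta_o,\qquad \xi_i\ell_i(\xi)=1\quad(i\ne o).\]
In logarithmic coordinates its Jacobian is $I+P$, where $P$ is the stochastic matrix $(M_{ij}\xi_j/\ell_i(\xi))$ with row and column $o$ deleted. Every vertex reaches $o$, so $\|(I+P)^{-1}\|_\infty\le n/\rho^n$ near $\theta$. By Kantorovich's theorem, Newton's method converges quadratically from $\theta$ to a solution $\xi$ within $2^{\poly}\delta$. Lemma~\ref{lem:sign} decides whether $\xi_o\ell_o(\xi)\le1$. If not, exchange the names $L$ and $R$. Now $\xi_i\ell_i(\xi)\le1$ on $L$ and $\xi_i\ell_i(\xi)\ge1$ on $R$.

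Multiply $\xi$ by $s$ on $L$ and by $1/s$ on $R$, choosing $s$ so that $\max_L\xi_i=1$. This preserves the products. Since $s\ge1-2^{\poly}\delta$, the new $\xi$ has residual at most $2^{\poly}\delta$. Also, $T\xi\ge\xi$ on $L$ and $T\xi\le\xi$ on $R$.

The map $T$ is monotone for the coordinate order reversed on $R$. So its iterates from $\xi$ converge to an equilibrium $\theta^*$ with $\theta^*\ge\xi$ on $L$. The two vectors agree at a coordinate where $\xi_i=1$. Lemma~\ref{lem:err} then gives $d(\xi,\theta^*)\le2^{\poly}\delta$, and we output an approximation of $\xi$.
\end{proof}

\section{Conclusion}
Exact equilibrium computation becomes $\FIXP$-complete at two goods per bidder in both GSP models and in throttling, and at three in second-price ROI pacing. With the algorithms above, this classifies all four models by their number of goods per bidder, and the two multi-auction models also by their number of bidders per good.

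Two of the algorithms use a $\PosSLP$ oracle: those for throttling with two bids per good, and for single-product ROI GSP with unequal CTRs. We do not know whether the oracle can be removed.

\begin{thebibliography}{FGHLP23}
\bibitem[ABKM09]{ABKM09} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38(5), 2009.
\bibitem[BPR06]{BPR06} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.
\bibitem[CKK21]{CKK21} X.~Chen, C.~Kroer, and R.~Kumar. Throttling equilibria in auction markets. WINE 2021. arXiv:2107.10923.
\bibitem[DLPST26]{DLPST26} P.~D\"utting, Y.~Li, R.~Paes Leme, K.~Spendlove, and Y.~Teng. Autobidding equilibria in sponsored shopping. arXiv:2602.21966, 2026.
\bibitem[EY10]{EY10} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM J. Comput.} 39(6), 2010.
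\bibitem[FGHLP23]{FGHLP23} A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, P.~Lazos, and D.~Po\c{c}as. On the complexity of equilibrium computation in first-price auctions. \emph{SIAM J. Comput.} 52(1), 2023.
\bibitem[FHHH24]{FHHH24} A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender. PPAD-membership for problems with exact rational solutions: A general approach via convex optimization. STOC 2024. arXiv:2312.01237.
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[HLN26]{HLN26} K.~A. Hansen, Y.~Li, and X.~Nie. Complexity of autobidding equilibria in GSP sponsored shopping. arXiv:2610.13716, 2026.
\bibitem[HLY26]{HLY26} Y.~Huang, Z.~Liu, and Y.~Yan. On the complexity of exact autobidding equilibria. arXiv:2611.04475, 2026.
\bibitem[HLYW26]{HLYW26} Y.~Huang, Z.~Liu, Y.~Yan, and Z.~Wang. GSP autobidding equilibria with few advertisers or slots. arXiv:2610.29310, 2026.
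\bibitem[LT24]{LT24} J.~Li and P.~Tang. Vulnerabilities of single-round incentive compatibility in auto-bidding: Theory and evidence from ROI-constrained online advertising markets. IJCAI 2024. arXiv:2210.06107.
\bibitem[Rad52]{Rad52} R.~Rado. An inequality. \emph{J. London Math. Soc.} 27, 1952.
\bibitem[Shi26]{Shi26} N.~Shimizu. FIXP-completeness in second-price auctions. arXiv:2611.00543, 2026.
\end{thebibliography}
\end{document}
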